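\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{dkw}{Dvoretzky--Kiefer--Wolfowitz Inequality}
\newtheorem*{kan}{Kannan's Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}
\title{An Efficient Approximation Scheme for Nash Equilibria \\ in Multiplayer Colonel Blotto Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that finds an $\eps$-well-supported Nash equilibrium of a discrete Colonel Blotto game with $k$ players and player-specific values in time $2^{O(k\eps^{-4}\log^2(2k/\eps))}L^{O(1)}$. Here $L$ is the length of the input, with budgets written in binary. The best previous algorithm (Bichler and Ghosh 2026) needs budgets in unary, and has both $k$ and $1/\eps$ in the exponent of the input length. We also obtain an efficient approximation scheme for any number of players with common values, or with a bounded number of distinct value vectors.

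The algorithm approximates the payoff vector of every Nash equilibrium of the game. For this task, its exponent is optimal in $k$ up to a polylogarithmic factor under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

The Colonel Blotto game, which goes back to Borel~\cite{Borel}, is a basic model of competition under a budget. Each player divides her troops among several battlefields, and each battlefield goes to the player who sends the most. The game is used to model elections, advertising and security. It is also a standard test case for equilibrium computation, because a short description yields exponentially many strategies.

Most algorithms concern two players who agree on the values of the battlefields. The game is then constant-sum, and an exact equilibrium can be found in time polynomial in the numbers of battlefields and troops~\cite{ADH,BDD}. Beaglehole et al.~\cite{BHKLL} made the dependence on the number of troops polylogarithmic, for approximate equilibria. Their method is no-regret learning, so with more players or player-specific values it gives coarse correlated equilibria, not Nash equilibria.

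Nash equilibria of the general game were recently studied by Bichler and Ghosh~\cite{BG}. They prove that inverse-polynomial accuracy is PPAD-hard for two players, and that some constant accuracy is PPAD-hard when the number of players is unbounded. For $k$ players they find an $\eps$-well-supported equilibrium in time
\[
(L_1+1/\eps+2)^{O(k\log(2k)/\eps^2)},
\]
where $L_1$ is the input length with budgets in \emph{unary}. For common values and any number of players, their exponent is $O(1/\eps^3)$. This leaves two questions. {\em Can approximate Nash equilibria be found in time polynomial in the true input length, with budgets in binary? Can the number of players and the accuracy be removed from the exponent?}

\paragraph{\bf Results.}
We answer both questions positively with one algorithm. For a $k$-player game of binary length $L$, it finds an $\eps$-well-supported Nash equilibrium in time
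\[
2^{O\left(k\,\eps^{-4}\log^2(2k/\eps)\right)}\cdot L^{O(1)},
\]
where the exponent of $L$ is an absolute constant (Theorem~\ref{thm:main}). For fixed $\eps$ this is polynomial for up to $\log L/(\log\log L)^2$ players. By the hardness results above, the dependence on neither $k$ nor $1/\eps$ can be made polynomial unless PPAD has polynomial-time algorithms. At the price of another factor $1/\eps$ in the exponent, $k$ can be replaced by the number of distinct value vectors (Theorem~\ref{thm:types}). In particular, games with common values and any number of players are solved in time $2^{\mathrm{poly}(1/\eps)}L^{O(1)}$.

The algorithm in fact lists approximate equilibria whose payoffs come within $\eps$ of those of every exact equilibrium. We show that such a list cannot be produced in time $2^{o(k)}L^{O(1)}$ under the Exponential Time Hypothesis (Theorem~\ref{thm:lower}). This lower bound concerns the list. We do not prove a matching bound for finding a single equilibrium, and we have not optimized the dependence on $\eps$.

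\medskip
\noindent
{\bf Techniques.} As in~\cite{LMM,BBP}, we search for an equilibrium in which each player is uniform over a short list of strategies. From Bichler and Ghosh~\cite{BG} we take three ingredients: the sampling argument that makes the list length independent of the size of the game, the use of a price per troop to bound deviations on battlefields of small value, and the reduction from many players to few. They build the lists by a dynamic program that records the exact spending of every listed strategy, and they split battlefields by value, as do Behnezhad et al.~\cite{BBD}.

Exact spending records are too expensive for our purpose. But budgets cannot simply be rounded, since one troop can decide a valuable battlefield. We therefore treat the bids on valuable battlefields as variables of a small integer program. The remaining battlefields communicate with this program through a short vector of troop counts. The main step is to show that only the \emph{shape} of this vector matters, namely the approximate ratios between those of its entries that are of comparable size. The number of shapes does not depend on the budgets, and having a given shape is a linear condition. Each shape also has a representative with small entries.

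For the representative, we choose bids by a dynamic program on the few battlefields of moderate value, and by a linear program over distributions of bids on the many of tiny value. Barman, Ligett and Piliouras~\cite{BLP} make a similar division, between enumeration and a linear program, to find uniform strategies in tree polymatrix games. We round our linear program through a basic solution, in the manner of~\cite{LST}. Finally, the exponent is nearly linear in $k$ because only a few bids on each battlefield affect the payoffs.

\section{Notation and Preliminaries}
\label{sec:notation}

There are $n\ge2$ players and $m$ battlefields. Player $i$ has a budget $B_i\in\Z_{\ge0}$ and rational values $v_{ij}\ge0$ with $\sum_j v_{ij}\le1$. Write $L$ for the input length, with all numbers in binary. An \emph{allocation} of player $i$ is a vector of bids $a\in\Z_{\ge0}^m$ with $\sum_j a_j\le B_i$. On each battlefield, the highest bidders receive equal shares that sum to one, even if the highest bid is zero. The payoff $u_i$ is the sum over $j$ of $v_{ij}$ times the share of player $i$ on battlefield $j$.

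The players with positive budgets are \emph{active}, and are numbered $1,\dots,k$, with $k\ge1$. Any other player always bids zero and affects only ties at zero.

\begin{definition}[$\eps$-well-supported Nash equilibrium]
A mixed profile $x$ is an $\eps$-WSNE if $u_i(a,x_{-i})\ge u_i(a',x_{-i})-\eps$ for every player $i$, every $a$ in the support of $x_i$, and every allocation $a'$ of player $i$.
\end{definition}

Given $\eps\in(0,1]$, we fix the parameters
\begin{gather*}
J=\lceil 40/\eps\rceil,\quad \eta=1/J,\quad K=J^2\lceil\log_2 4k\rceil,\quad Q=(J+1)K,\quad R=kK,\quad D=R+k(J+1),\\
\theta=\frac{\eta}{D+R},\qquad N=\frac{k}{\theta},\qquad \delta=\frac{\eta}{kR},\qquad \gamma=\frac{\delta}{16(Q+2)N},\qquad M=\frac{(Q+3)m}{\gamma}.
\end{gather*}
Note that $\gamma\le\delta\le\eta/2$, and that $N$, $1/\delta$ and $1/\gamma$ are integers bounded by a polynomial in $kJ$.

\paragraph{\bf Uniform Profiles.}
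We consider profiles in which each active player is uniform over a list of $K$ allocations. Such a profile is a matrix $b\in\Z_{\ge0}^{R\times m}$, with $K$ rows for each active player. Write $i(r)$ for the owner of row $r$, and $b_j$ for column $j$. The \emph{levels} of a column $\beta\in\Z_{\ge0}^R$ are its entries together with $0$. A column is \emph{thin} if it has at most $Q$ positive entries, and a matrix is thin if all its columns are.

For real $d\ge0$, let $s_i(d,\beta)$ be the expected share of player $i$ when she bids $d$ and every other active player independently bids a uniformly random one of her $K$ entries of $\beta$. Against $b$, an allocation $a$ of player $i$ earns $\sum_j v_{ij}s_i(a_j,b_j)$. The share is nondecreasing in $d$ and depends only on how $d$ compares with the levels. It is computable in polynomial time, as it equals $\int_0^1\prod_{h\ne i}\bigl(\Pr[h\text{ bids}<d]+x\Pr[h\text{ bids }d]\bigr)\,dx$.

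\paragraph{\bf Relabeling Bids.}
Let $f$ be a nondecreasing function from positive integers to positive integers, and let $\beta$ be a thin column with levels $0=y_0<y_1<\dots<y_q$. To \emph{relabel $\beta$ by $f$} is to replace each entry $y$ by $\psi(y)$, where
\[
\psi(0)=0,\qquad \psi(y_a)=\max\{f(y_a),\,\psi(y_{a-1})+1\}.
\]
Call the new column $\beta'$. We use three facts.
\begin{itemize}
\item[(R1)] For $a\ge1$ we have $\psi(y_a)=f(y_{a'})+a-a'$ for some $1\le a'\le a$. Hence $f(y_a)\le\psi(y_a)\le f(y_a)+Q$. If $f(y)\le y$ for all $y\le y_a$, then $\psi(y_a)\le y_a$. Both claims follow by induction on $a$.
\item[(R2)] The map $\psi$ is strictly increasing, so $\beta'$ is thin and every row keeps its share.
\item[(R3)] For an integer bid $d'\ge0$, let $y$ be the largest level of $\beta$ with $\psi(y)\le d'$. The \emph{counterpart} of $d'$ is $d=y$ if $\psi(y)=d'$, and $d=y+1$ otherwise. Then $s_i(d,\beta)\ge s_i(d',\beta')$. Indeed, the right side equals $s_i(y,\beta)$ in the first case and $s_i(y+\frac12,\beta)$ in the second.
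\end{itemize}
To relabel a matrix, we relabel each column.

\paragraph{\bf Trimming.}
Suppose that items have nonnegative costs and weights, that each weight is at most $w$, and that the weights sum to at most $X$. For $\alpha\in(0,1)$, we can find a set of weight at most $\alpha X+w$ that carries at least an $\alpha$ fraction of the total cost. To do so, take all items of weight zero. Then add items in decreasing order of cost per weight until an $\alpha$ fraction of the total weight is reached.

\medskip
We also use two classical results, the first in the form due to Massart~\cite{Massart} and the second from~\cite{Kannan}.

\begin{dkw}
Let $F$ be a distribution function on $\mathbb{R}$, and let $F_K$ be the empirical distribution function of $K$ independent samples from it. Then $\Pr(\sup_d|F_K(d)-F(d)|>x)\le2e^{-2Kx^2}$ for all $x>0$.
\end{dkw}

\begin{kan}
Given a rational system of linear inequalities in $t$ variables, one can find an integer solution, or decide that none exists, in time $t^{O(t)}$ times a fixed polynomial in the length of the system.
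\end{kan}

\section{Efficient Approximation Scheme}
\label{sec:alg}

Let $w_j=\max_{i\le k}v_{ij}$, so that $\sum_j w_j\le k$. Battlefield $j$ is \emph{heavy} if $w_j>\eta$ and \emph{light} otherwise. Write $H$ and $\Lambda$ for the sets of heavy and light battlefields. A light battlefield is \emph{tiny} if $w_j\le\theta$ and \emph{medium} otherwise. There are at most $kJ$ heavy and at most $N$ medium battlefields.

A \emph{light deviation} of player $i$ is a vector $d\in\Z_{\ge0}^\Lambda$. It costs $\sum_{j\in\Lambda} d_j$ and earns $\sum_{j\in\Lambda}v_{ij}s_i(d_j,b_j)$. Apply trimming with costs $d_j$, weights $v_{ij}$ and $\alpha=\eta$, and set the chosen bids to zero. This gives the following fact.
\begin{itemize}
\item[(T)] The cost of any light deviation can be cut to at most $1-\eta$ times its original cost, while its earnings fall by at most $2\eta$.
\end{itemize}

The light battlefields are summarized by two vectors. The first, $A=(S,C)$, has $D$ nonnegative entries: a spending limit $S_r$ for each row, and a cost threshold $C_{i\ell}$ for each active player $i$ and each $\ell\in\{0,\dots,J\}$. The second, $p\in\{0,\eta,\dots,1\}^R$, holds payoff targets.

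\begin{definition}
\label{def:meet}
A thin matrix $b$ with columns indexed by $\Lambda$ \emph{$(\kappa,e)$-meets} $(A,p)$ if
\begin{itemize}
\item[(i)] each row $r$ spends at most $(1+\kappa)S_r$;
\item[(ii)] each row $r$ earns at least $p_r-e$; and
\item[(iii)] for all $i$ and $\ell$, each light deviation of $i$ that costs less than $C_{i\ell}$ earns at most $\ell\eta+e$.
\end{itemize}
\end{definition}

\begin{definition}[Shape]
\label{def:shape}
Let $E=2D\lceil\log_2 2M\rceil/\gamma$. A \emph{shape} marks each of the $D$ coordinates either as zero or with a pair of integers $(g,z)$, where $0\le g\le D$ and $0\le z\le E$. We call $g$ the \emph{group} of the coordinate. Let $W_g=(1+\gamma)^{z+1}$ for the largest $z$ paired with $g$, and let $W_g=1$ if there is none. A vector $A$ \emph{has this shape, with scales} $\lambda_0,\dots,\lambda_D$, if the coordinates marked zero vanish and
\begin{gather}
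\lambda_0=1,\qquad \lambda_{g+1}\ge MW_g\lambda_g\quad(0\le g<D),\label{eq:gap}\\
\lambda_g(1+\gamma)^z\le A_a\le\lambda_g(1+\gamma)^{z+1}\quad\text{for each coordinate $a$ marked $(g,z)$}.\label{eq:window}
\end{gather}
\end{definition}

Every $A\in\Z_{\ge0}^D$ has some shape with integer scales. To see this, sort the positive entries of $A$ together with the number $1$. Start a new group whenever a number is at least $2M$ times its predecessor, and let $\lambda_g$ be the least number in group $g$. Ratios within a group are at most $(2M)^D\le(1+\gamma)^E$. Hence $z=\lfloor\log_{1+\gamma}(A_a/\lambda_g)\rfloor$ is at most $E$ and satisfies \eqref{eq:window}. Moreover, $W_g\lambda_g$ is at most twice the largest number in group $g$. So \eqref{eq:gap} holds, once the scales of unused groups are taken large enough.

The \emph{representative} $\hat A$ of a shape is obtained by taking equality in \eqref{eq:gap} and in the left inequality of \eqref{eq:window}. Its entries are rational and at most $(M(1+\gamma)^{E+1})^{D+1}=M^{O(D^2)}$, whatever the budgets are.

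On the heavy battlefields we guess only the order of the bids. A \emph{pattern} $\pi$ gives each $j\in H$ a thin column $\pi_j$ whose levels are $0,1,\dots,q_j$ for some $q_j\le Q$. Integers $0=y_{j,0}<\dots<y_{j,q_j}$ turn $\pi_j$ into an actual column, in which row $r$ bids $y_{j,\pi_j(r)}$. An \emph{option} is a vector $o$ with $o_j\in\{0,\frac12,1,\dots,q_j+\frac12\}$ for $j\in H$. An integer $o_j$ stands for matching that level, and a half-integer for beating the level just below it. Define
\[
\gain_i(o)=\sum_{j\in H}v_{ij}\,s_i(o_j,\pi_j),\qquad
\cost(o)=\sum_{j\in H}\bigl(y_{j,\lfloor o_j\rfloor}+\lceil o_j\rceil-\lfloor o_j\rfloor\bigr).
\]
The gain does not depend on $y$, and the cost is affine in $y$. Row $r$ earns exactly $\gain_{i(r)}(\pi(r))$ on $H$, where $\pi(r)=(\pi_j(r))_{j\in H}$. As in (R3), options describe deviations without loss:
\begin{itemize}
\item[(O)] For any integer bids of player $i$ on $H$, some option $o$ has $\gain_i(o)$ equal to their earnings and $\cost(o)$ at most their sum. Conversely, for each option $o$, player $i$ can earn at least $\gain_i(o)$ on $H$ with $\cost(o)$ troops.
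\end{itemize}

Let $U\in\{0,\eta,\dots,1+4\eta\}^k$ be a vector of payoff bounds. Write $\ell(i,o)$ for the largest $\ell\in\{0,\dots,J\}$ with $\gain_i(o)+\ell\eta\le U_i$. If there is none, put $\ell(i,o)=-1$, with the convention $C_{i,-1}=0$. For a shape $\Sigma$, the integer program IP$(U,\pi,\Sigma)$ asks for nonnegative integers $y$, $A=(S,C)$ and $\lambda$ such that
\begin{align}
& y_{j,0}=0,\quad y_{j,a}\ge y_{j,a-1}+1 && \forall j\in H,\ 1\le a\le q_j,\nonumber\\
& \textstyle\sum_{j\in H}y_{j,\pi_j(r)}+S_r\le B_{i(r)} && \text{for all rows } r,\label{eq:budget}\\
& \cost(o)+C_{i,\ell(i,o)}\ge B_i+1 && \text{for all $i\le k$ and all options } o,\label{eq:dev}\\
& A\text{ has shape $\Sigma$ with scales }\lambda.\nonumber
\end{align}
All these constraints are linear. Algorithm~\ref{alg:main} combines this program with three procedures for the light battlefields, which are given in Lemmas~\ref{lem:transfer}, \ref{lem:repair} and~\ref{lem:solve}.

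\begin{algorithm}
{\bf Given:} A Colonel Blotto game and $\eps\in(0,1]$. {\bf Return:} A list of $\eps$-WSNE.
\caption{Approximating the equilibria of a Colonel Blotto game}
\label{alg:main}
\begin{algorithmic}[1]
\FORALL{$U$, $\pi$, $p$, $\Sigma$ such that $\gain_{i(r)}(\pi(r))+p_r\ge U_{i(r)}-7\eta$ for every row $r$}\label{step:guess}
\STATE Look for a solution $(y,A,\lambda)$ of IP$(U,\pi,\Sigma)$
\STATE Look for a matrix that $(4\gamma,8\eta)$-meets $(\hat A,p)$, where $\hat A$ represents $\Sigma$ (Lemma~\ref{lem:solve})\label{step:solve}
\IF{both are found}
\STATE Convert the matrix into one that $(7\gamma,10\eta)$-meets $(A,p)$ (Lemma~\ref{lem:transfer})
\STATE Convert the result into one that $(0,14\eta)$-meets $(A,p)$ (Lemma~\ref{lem:repair})
\STATE Add the heavy columns given by $\pi$ and $y$, and output the resulting profile
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

We first show that thin matrices suffice. The sampling half of the proof is that of~\cite[Lemma~3.1]{BG}. We include it because we need the payoffs to be preserved.

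\begin{lemma}
\label{lem:thin}
For every Nash equilibrium $\sigma$ there is a thin matrix $b$, whose rows are allocations of their owners, with the following property. Against $b$, each row of an active player $i$ earns at least $u_i(\sigma)-2\eta$, and each allocation of $i$ earns at most $u_i(\sigma)+2\eta$.
\end{lemma}

\begin{proof}
\emph{Sampling.} Draw $K$ independent pure profiles from $\sigma$. Let $\mathcal{M}$ record the unordered multiset of allocations drawn for each active player, and let $b^0$ be the corresponding matrix. Fix $i$ and $j$. Suppose that in one draw the highest bid opposing $i$ on $j$ is $y$, made by $c$ players. Draw a threshold that equals $y$ with probability $1/(c+1)$, and $y+1$ otherwise. The share of an integer bid $d$ is the probability that the threshold is at most $d$. So the $K$ thresholds are independent samples from a distribution whose distribution function $F_{ij}(d)$ is the expected share of $d$ against $\sigma_{-i}$.

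Let $Z_{ij}$ be the supremum error of their empirical distribution function. By the Dvoretzky--Kiefer--Wolfowitz inequality, $\E e^{KZ_{ij}^2}\le1+\int_1^\infty2x^{-2}\,dx=3$. Given $\mathcal{M}$, each draw is distributed as the product of the uniform distributions on the multisets. Thus the conditional expectation of the empirical distribution function at $d$ is $s_i(d,b^0_j)$, and $|s_i(d,b^0_j)-F_{ij}(d)|\le\E[Z_{ij}\mid\mathcal{M}]$. It follows that passing from $\sigma$ to $b^0$ changes the payoff of every allocation of $i$ by at most $\Delta_i=\sum_jv_{ij}\E[Z_{ij}\mid\mathcal{M}]$.

Jensen's inequality gives $\E e^{K\Delta_i^2}\le3$, so $\Pr(\Delta_i>\eta)\le3e^{-K\eta^2}\le3/(4k)$. Fix an outcome in which $\Delta_i\le\eta$ for all $i\le k$. Since every row is a best response to $\sigma$, the matrix $b^0$ has the stated property with $\eta$ in place of $2\eta$.

\emph{Thinning.} If $R\le Q$, then $b^0$ is thin. Otherwise, in each column $\beta$ keep $Q$ largest entries, breaking ties arbitrarily, and set the others to zero. Let $\beta'$ be the result and $t$ the smallest entry kept. The share of a bid $d>t$ does not change.

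Consider a bid $d\le t$. In both $\beta$ and $\beta'$, at least $Q-K=JK$ rows of opponents of $i$ bid $d$ or more. So the number $Y$ of active opponents who bid at least $d$ is a sum of independent indicators with mean $\mu\ge J$. The expected share of $d$ is therefore at most
\[
\E\frac1{1+Y}=\int_0^1\E x^Y\,dx\le\int_0^1e^{-\mu(1-x)}\,dx\le\eta
\]
in both columns. Hence the share of every fixed bid changes by at most $\eta$. The same holds for the share of every row, because a row whose bid changed bids at most $t$ both before and after. As $\sum_jv_{ij}\le1$, the lemma follows.
\end{proof}

The next lemma shows that vectors of the same shape are interchangeable.

\begin{lemma}
\label{lem:transfer}
Let $A$ and $A'$ have the same shape, with given scales, and let $0\le\kappa\le1$. From a matrix that $(\kappa,e)$-meets $(A,p)$, we can compute in polynomial time one that $(\kappa+3\gamma,e+2\eta)$-meets $(A',p)$.
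\end{lemma}

\begin{proof}
Let $\lambda$ and $\lambda'$ be the scales. Put $T_g=W_g\lambda_g$, $T'_g=W_g\lambda'_g$ and $\rho_g=\lambda'_g/\lambda_g$. All $T_g$ and $T'_g$ are at least $1$, and $T_0=T_0'$. By \eqref{eq:gap} and \eqref{eq:window}, a coordinate $a$ in group $g$ satisfies
\begin{equation}
\label{eq:facts}
A_a\le T_g,\qquad A'_a\le T'_g,\qquad \rho_gA_a\le(1+\gamma)A'_a,\qquad A'_a/\rho_g\le(1+\gamma)A_a.
\end{equation}
If $g\ge1$, then also $T_{g-1}\le A_a/M$ and $T'_{g-1}\le A'_a/M$.

Define the \emph{range} of a bid $y$ as the least $g$ with $y\le2T_g$. Every entry of the matrix has a range, since the entries of row $r$ are at most $2S_r$. Relabel the matrix by
\[
f(y)=\begin{cases}y&\text{if $y$ has range }0,\\[2pt] \bigl\lceil\max\{\rho_gy,\ 2T'_{g-1}\}\bigr\rceil&\text{if $y$ has range }g\ge1.\end{cases}
\]
On range $g$ we have $f\le\lceil2T'_g\rceil$, and on higher ranges $f\ge\lceil2T'_g\rceil$. So $f$ is nondecreasing. By (R1), entries of range $0$ are unchanged. By (R2), condition (ii) of Definition~\ref{def:meet} is preserved.

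\emph{Spending.} If $S_r=0$, then row $r$ is zero and stays zero. Otherwise let $S_r$ be in group $g$, so that all bids of row $r$ have range at most $g$. If $g=0$, the row is unchanged and spends at most $(1+\kappa)(1+\gamma)S'_r$. If $g\ge1$, then by (R1) each bid $y$ becomes at most
\[
\rho_gy+2T'_{g-1}+1+Q\le\rho_gy+(Q+3)T'_{g-1}.
\]
The row then spends at most
\[
(1+\kappa)\rho_gS_r+m(Q+3)S'_r/M\le\bigl((1+\kappa)(1+\gamma)+\gamma\bigr)S'_r\le(1+\kappa+3\gamma)S'_r.
\]

\emph{Deviations.} Let $d'$ be a light deviation of $i$ against the new matrix, with cost less than $C'_{i\ell}$. Then $C'_{i\ell}>0$, so this coordinate is in some group $g$. Let $d_j$ be the counterpart of $d'_j$, and let $y_j$ be the level that defines it in (R3). Against the old matrix, $d$ earns at least as much as $d'$ earns against the new one. Since $\psi(y_j)\le d'_j<T'_g$, the level $y_j$ has range at most $g$.

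If $g=0$, then $d_j\le d'_j$, so $d$ costs less than $(1+\gamma)C_{i\ell}$. Suppose that $g\ge1$. If $y_j$ has range $g$, then $y_j\le\psi(y_j)/\rho_g\le d'_j/\rho_g$. Otherwise $y_j\le2T_{g-1}$. In either case $d_j\le d'_j/\rho_g+3T_{g-1}$, so $d$ costs less than
\[
C'_{i\ell}/\rho_g+3mC_{i\ell}/M\le(1+2\gamma)C_{i\ell}.
\]
Since $(1-\eta)(1+2\gamma)\le1$, fact (T) turns $d$ into a deviation of cost less than $C_{i\ell}$, at a loss of at most $2\eta$. Hence $d'$ earns at most $\ell\eta+e+2\eta$.
\end{proof}

Let $G$ be the set of integers $\lceil(1+\delta)^z\rceil+a$, for integers $z\ge0$ and $0\le a\le Q$. The first part of the next lemma moves all bids into this sparse set. The second part removes overspending.

\begin{lemma}
\label{lem:repair}
Let $b$ be a matrix that $(\kappa,e)$-meets $(A,p)$. We can compute in polynomial time
\begin{itemize}
\item[(a)] a matrix with entries in $G\cup\{0\}$ that $(\kappa,e+2\eta)$-meets $(A,p)$; and
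\item[(b)] if $\kappa=7\gamma$ and $A$ is integral, a matrix that $(0,e+4\eta)$-meets $(A,p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Relabel $b$ by $f(y)=\lceil x\rceil$, where $x$ is the largest integer power of $1+\delta$ that is at most $y/(1+\delta)$. By (R1), each positive bid $y$ becomes an element $\psi(y)$ of $G$ with
\begin{equation}
\label{eq:shrink}
\frac{y}{(1+\delta)^2}\le\psi(y)\le\min\Bigl\{y,\ \frac y{1+\delta}+Q+1\Bigr\}.
\end{equation}
No row spends more than before, and by (R2) the rows earn the same. By \eqref{eq:shrink}, the counterpart of a bid $d'$ is at most $(1+\delta)^2d'$. Since $(1-\eta)(1+\delta)^2\le1$, facts (R3) and (T) give condition (iii) with error $e+2\eta$.

(b) For each row $r$, apply trimming to the tiny battlefields, with costs $b_{rj}$, weights $w_j$ and $\alpha=\delta$. This selects a set of weight at most $\delta k+\theta$ that carries at least a $\delta$ fraction of what row $r$ spends on tiny battlefields. Replace every column selected for some row by the zero column. These columns have total weight at most $R(\delta k+\theta)\le2\eta$, so all earnings change by at most $2\eta$. Then apply the relabeling of part (a). Conditions (ii) and (iii) now hold with error $e+4\eta$.

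It remains to bound the spending of row $r$, which has not increased. If $\kappa S_r<1$, then it was already at most $S_r$, by integrality. Suppose that $\kappa S_r\ge1$. The spending on tiny battlefields has been multiplied by at most $1-\delta$. On the medium battlefields, of which there are at most $N$, we use \eqref{eq:shrink} and $1/(1+\delta)\le1-\delta/2$. The row now spends at most
\[
(1-\delta/2)(1+\kappa)S_r+(Q+1)N\le\bigl(1-\delta/2+(Q+2)N\kappa\bigr)S_r\le S_r,
\]
because $(Q+2)N\kappa=7\delta/16$.
\end{proof}

Write $\Phi=kJ^4\log^2(kJ)$. We will use the bounds $Q=O(J^3\log2k)$ and $D=O(kJ^2\log2k)$, and the inequality
\begin{equation}
\label{eq:logs}
(\ln 2m)^a\le a!\cdot2m\qquad(a\in\Z_{\ge0}),
\end{equation}
which follows from $x^a/a!\le e^x$.

\begin{lemma}
\label{lem:solve}
Let $\hat A=(\hat S,\hat C)$ be the representative of a shape. There is an algorithm that runs in time $2^{O(\Phi)}L^{O(1)}$ and either fails or returns a matrix that $(4\gamma,8\eta)$-meets $(\hat A,p)$. It does not fail if some matrix with entries in $G\cup\{0\}$ $(3\gamma,4\eta)$-meets $(\hat A,p)$.
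\end{lemma}

\begin{proof}
\emph{Prices.} We first express condition (iii) as a sum over battlefields, as in~\cite{BG}. Fix $i$ and $\ell$ with $\hat C_{i\ell}>0$, and let $c=\lceil\hat C_{i\ell}\rceil-1$. Condition (iii) concerns the deviations of cost at most $c$. For a price $\nu\ge0$ and a column $\beta$, let
\[
\varphi_{ij}(\nu,\beta)=\max_{d\in\Z_{\ge0}}\bigl(v_{ij}s_i(d,\beta)-\nu d\bigr)\in[0,v_{ij}].
\]
The maximum is attained at a level of $\beta$, or at a level plus one. Every light deviation of cost at most $c$ earns at most $\nu c+\sum_{j\in\Lambda}\varphi_{ij}(\nu,b_j)$.

Conversely, suppose that all such deviations earn at most $\tau$. We claim that some price $\nu$ in the set $\{0,\eta,\dots,1\}/\max\{c,1\}$ satisfies
\begin{equation}
\label{eq:price}
\nu c+\sum_{j\in\Lambda}\varphi_{ij}(\nu,b_j)\le\tau+2\eta.
\end{equation}
If $c=0$, take $\nu=1$. The bid $0$ then attains every maximum, so the left side is at most $\tau$. If $c\ge1$, consider the linear program in which $i$ picks a distribution over the levels and the levels plus one on each light battlefield, with total expected cost at most $c$, to maximize her earnings. A basic optimal solution randomizes on at most one battlefield. Taking the cheaper bid there loses at most $\eta$, so the optimum is at most $\tau+\eta$. It is also at most $1$. By duality, the optimum equals the left side of \eqref{eq:price} for some $\nu\ge0$, and hence $\nu c\le1$. Rounding $\nu$ up to a multiple of $\eta/c$ proves the claim.

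\emph{A packing problem.} The algorithm tries all choices of one price for each such pair $(i,\ell)$. Call a column \emph{admissible} if it is thin, its entries lie in $G\cup\{0\}$ and are at most $2\max_a\hat A_a$, and it vanishes in each row $r$ with $\hat S_r=0$. We seek admissible columns $b_j$, for $j\in\Lambda$, such that
\begin{align}
\textstyle\sum_jb_{rj}&\le(1+3\gamma)\hat S_r&&\text{for all rows $r$},\label{eq:p1}\\
\textstyle\sum_jv_{i(r)j}\bigl(1-s_{i(r)}(b_{rj},b_j)\bigr)&\le\textstyle\sum_jv_{i(r)j}-p_r+4\eta&&\text{for all rows $r$},\label{eq:p2}\\
\textstyle\sum_j\varphi_{ij}(\nu,b_j)&\le\ell\eta+6\eta-\nu c&&\text{for all $(i,\ell)$ with $\hat C_{i\ell}>0$}.\label{eq:p3}
\end{align}
All sums are over $\Lambda$, and in \eqref{eq:p3} the numbers $\nu$ and $c$ are those of the pair $(i,\ell)$. There are at most $D+R$ constraints, and all terms on the left are nonnegative. In \eqref{eq:p2} and \eqref{eq:p3}, the term of battlefield $j$ is at most $w_j$. By \eqref{eq:price}, a matrix as in the last sentence of the lemma solves this system for some choice of prices.

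\emph{Medium battlefields.} Round each term of a medium battlefield down to a multiple of $\gamma\hat S_r/N$ in \eqref{eq:p1}, and to a multiple of $\eta/N$ in \eqref{eq:p2} and \eqref{eq:p3}. Process the medium battlefields one at a time. Maintain all attainable vectors of rounded partial sums that respect the right-hand sides, with one choice of columns for each vector. Each coordinate takes at most $2N/\gamma+1$ values.

\emph{Tiny battlefields.} For each final vector, solve the following linear program. Choose a distribution over admissible columns for each tiny battlefield. Require that in each constraint, the expected terms plus the rounded medium sum be at most the right-hand side. If \eqref{eq:p1}--\eqref{eq:p3} has a solution, then one of these programs is feasible. If none is feasible, for any choice of prices, the algorithm fails.

Otherwise take a basic feasible solution. It has at most $D+R$ more positive variables than there are tiny battlefields, so it randomizes on at most $D+R$ of them. Give these the zero column. Keep the columns of the other tiny battlefields, together with the stored medium columns.

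Undoing the rounding adds at most $\gamma\hat S_r$ to \eqref{eq:p1}, and at most $\eta$ to \eqref{eq:p2} and \eqref{eq:p3}. The zero columns add nothing to \eqref{eq:p1}, and at most $(D+R)\theta=\eta$ to the other constraints. So row $r$ spends at most $(1+4\gamma)\hat S_r$ and earns at least $p_r-6\eta$, and the deviations in condition (iii) earn at most $\ell\eta+8\eta$.

\emph{Running time.} The entries of $\hat A$ are at most $M^{O(D^2)}$. So the number of possible entries of an admissible column is at most $\mathrm{poly}(kJ)\ln2m$. By \eqref{eq:logs}, there are at most $(\mathrm{poly}(kJ)\ln2m)^Q=2^{O(\Phi)}m$ admissible columns. There are at most $(J+1)^{k(J+1)}$ choices of prices, and at most $(2N/\gamma+1)^{D+R}$ vectors of partial sums. Both numbers are $2^{O(\Phi)}$. All rationals involved have length polynomial in $L$, $k$ and $J$.
\end{proof}

We can now prove the main theorem.

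\begin{theorem}
\label{thm:main}
Given a Colonel Blotto game with $k$ active players and binary length $L$, Algorithm~\ref{alg:main} runs in time
\[
2^{O\left(k\,\eps^{-4}\log^2(2k/\eps)\right)}\cdot L^{O(1)}
\]
and outputs a nonempty list of $\eps$-WSNE. For every Nash equilibrium $\sigma$, some profile $x$ on the list satisfies $|u_i(x)-u_i(\sigma)|\le\eps$ for all active players $i$.
\end{theorem}

\begin{proof}
\emph{Every output is an $\eps$-WSNE.} The light part of an output $(0,14\eta)$-meets $(A,p)$. By \eqref{eq:budget}, each row is an allocation of its owner. By the test in Step~\ref{step:guess}, each row of player $i$ earns at least $U_i-21\eta$.

Consider any allocation of $i$, and let $o$ be the option that (O) assigns to its heavy bids. Since $\cost(o)\le B_i$, constraint \eqref{eq:dev} shows that $\ell=\ell(i,o)$ is nonnegative. The light bids cost at most $B_i-\cost(o)$, which is less than $C_{i\ell}$ by \eqref{eq:dev}. So the allocation earns at most
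\[
\gain_i(o)+\ell\eta+14\eta\le U_i+14\eta.
\]
Inactive players have only one allocation. The output is therefore a $35\eta$-WSNE, and $35\eta\le\eps$. In it, the payoff of each active player $i$ lies in $[U_i-21\eta,U_i+14\eta]$.

\emph{Every equilibrium is approximated.} Let $\sigma$ be a Nash equilibrium, and let $b$ be the matrix of Lemma~\ref{lem:thin}. Make the following choices.
\begin{itemize}
\item $U_i$ is the multiple of $\eta$ in $[u_i(\sigma)+3\eta,\,u_i(\sigma)+4\eta)$. Then no allocation of $i$ earns more than $U_i-\eta$ against $b$.
\item $\pi$ and $y$ describe the heavy columns of $b$.
\item $S_r$ is what row $r$ spends on $\Lambda$, and $p_r$ is what it earns there, rounded down to a multiple of $\eta$.
\item $C_{i\ell}$ is the least cost of a light deviation of $i$ that earns more than $\ell\eta$. If no such deviation costs at most $B_i$, then $C_{i\ell}=B_i+1$.
\item $\Sigma$ is a shape of $A=(S,C)$, with integer scales $\lambda$.
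\end{itemize}
The test in Step~\ref{step:guess} is passed, as $\gain_{i(r)}(\pi(r))+p_r\ge u_{i(r)}(\sigma)-3\eta\ge U_{i(r)}-7\eta$.

We check that $(y,A,\lambda)$ solves IP$(U,\pi,\Sigma)$. Only \eqref{eq:dev} needs an argument. Suppose that $\cost(o)+C_{i\ell}\le B_i$, where $\ell=\ell(i,o)$. If $\ell=-1$, then by (O) player $i$ can earn at least $\gain_i(o)>U_i$, which is impossible. If $\ell\ge0$, then $C_{i\ell}\le B_i$ is the cost of a light deviation that earns more than $\ell\eta$. In particular $\ell<J$. Combining this deviation with $o$ gives an allocation that earns more than $\gain_i(o)+\ell\eta$. By the maximality of $\ell$ this exceeds $U_i-\eta$, which is again impossible.

The light part of $b$ $(0,0)$-meets $(A,p)$. By Lemma~\ref{lem:transfer}, some matrix $(3\gamma,2\eta)$-meets $(\hat A,p)$. By Lemma~\ref{lem:repair}(a), some matrix with entries in $G\cup\{0\}$ $(3\gamma,4\eta)$-meets it. So Step~\ref{step:solve} succeeds, and this iteration outputs a profile. The solution of the integer program that it uses may differ from $(y,A,\lambda)$, but Lemma~\ref{lem:transfer} applies to every vector of shape $\Sigma$. By the first part of the proof, the output payoffs are within $18\eta$ of those of $\sigma$. The list is nonempty because the game is finite and so has a Nash equilibrium.

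\emph{Running time.} There are at most $(J+5)^k(J+1)^R$ choices of $U$ and $p$, and at most $(RQ+1)^{QkJ}$ patterns. Both numbers are $2^{O(\Phi)}$. Since $E\le\mathrm{poly}(kJ)\ln2m$, inequality \eqref{eq:logs} bounds the number of shapes by $((D+1)(E+1)+1)^D=2^{O(\Phi)}m$.

Each integer program has $O(QkJ+D)=O(kJ^4\log2k)$ variables. There are at most $(2Q+2)^{kJ}$ options, so it has $2^{O(\Phi)}$ constraints, each of length polynomial in $L$, $k$ and $J$. Kannan's theorem solves it in time $2^{O(\Phi)}L^{O(1)}$. The same bound holds for the other steps, by Lemmas~\ref{lem:transfer}, \ref{lem:repair} and~\ref{lem:solve}.
\end{proof}

Theorem~\ref{thm:main} also holds if players must spend their entire budgets. An equilibrium $\sigma$ of that game remains one when troops may be withheld, because shares are monotone in the bid. If there is a light battlefield, put all unspent troops of an output on one such battlefield.

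If there is none, call $j$ \emph{saturated} when $\pi_j$ has exactly $Q$ positive entries. By the thinning argument of Lemma~\ref{lem:thin}, raising zero entries of a saturated column to values at most $y_{j,1}$ changes every share by at most $\eta$. Add to the integer program, for each row $r$, the linear constraint that the row can reach its budget by such raises. The matrix of Lemma~\ref{lem:thin} satisfies it, as it was obtained from full allocations by the reverse operation. Apply these raises to each output. In both cases we obtain a $37\eta$-WSNE.

\medskip
The reduction in the next proof is the imitation argument of~\cite[Lemma~3.3]{BG}, applied to each value vector separately. Here troops may be left unspent.

\begin{theorem}
\label{thm:types}
Suppose that a game with any number of players has at most $t$ distinct value vectors. Then an $\eps$-WSNE can be found in time $2^{O(t\,\eps^{-5}\log^2(2t/\eps))}L^{O(1)}$.
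\end{theorem}

\begin{proof}
For each value vector, keep the $\lceil2/\eps\rceil$ players with the largest budgets, or all of them if there are fewer. Set all other budgets to zero. Use Theorem~\ref{thm:main} to find an $\eps/2$-WSNE of this game. The kept players are then $\eps/2$-best responding in the original game as well.

Let $h$ be a player who was not kept. The kept players with her value vector earn at most $1$ in total, so one of them, $i$, earns at most $\eps/2$. Thus no allocation earns $i$ more than $\eps$. Any allocation $a$ of $h$ in the original game is available to $i$. When $i$ plays $a$, she faces the same opponents as $h$ would, except that the zero bids of $h$ replace her own bids. So $a$ earns $h$ no more than it earns $i$, and hence at most $\eps$.
\end{proof}

\section{Dependence on the Number of Players}

The Exponential Time Hypothesis (ETH) implies that 3-SAT cannot be decided in time $2^{o(s)}$, where $s$ is the number of variables plus the number of clauses~\cite{IPZ}. This remains true when clauses have at most three literals and each literal occurs at most twice. To see this, replace the occurrences of each variable by copies joined in a cycle of implications~\cite{Tovey}.

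\begin{theorem}
\label{thm:lower}
Assuming ETH, no algorithm with running time $2^{o(k)}L^{O(1)}$ outputs, for every $k$-player Colonel Blotto game, a list of mixed profiles whose payoff vectors come within $1/100$ of that of every Nash equilibrium. This holds even if every player has one troop.
\end{theorem}

\begin{proof}
Take a formula of the above kind with $s\ge100$. Create a battlefield for each literal, and a player with one troop for each variable and each clause, so that $n=k=s$. A variable player values each of her two literals at $1/2$. The player of a clause with $q$ literals values each of them at $1/q$. Call a profile \emph{good} if every variable player earns at least $1/2-1/100$ and every clause player earns at least $1/6-1/100$.

Suppose that the formula has a satisfying assignment. Put each variable player on her false literal. Put each clause player on one of her true literals, so as to maximize the number of occupied battlefields. No battlefield holds more than two players. A player who is alone gains nothing by moving to an empty battlefield that she values. Any other move replaces her share of $1$ by shares that total at most $1/2+1/n$. A player who is not alone is a clause player with share $1/2$. All battlefields that she values are occupied, by maximality, so no move gives her more. The profile is therefore a Nash equilibrium. Variable players earn at least $1/2$ and clause players at least $1/6$, so the list must contain a good profile.

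Conversely, suppose that some mixed profile is good. Zero bids earn a player at most $1/n\le1/100$ in total. So each clause player bids on one of her literals with probability at least $1/6-2/100>1/7$. Choose such a literal for each clause. If both literals of some variable were chosen, its player would receive an expected share of at most $13/14$ from bidding on either of them. She would earn at most $13/28+1/100<1/2-1/100$, a contradiction. The chosen literals are thus consistent, and they satisfy the formula.

Payoffs of the listed profiles can be evaluated in polynomial time. Checking whether one of them is good therefore decides satisfiability in time $2^{o(s)}$.
\end{proof}

\end{document}
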